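\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\bproof}{\noindent{\bf Proof: }}
\newcommand{\eproof}{\hfill $\Box$\medskip}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\bR}{{\mathbb R}}

\begin{document}
\title{Type 2 and the extension of operators with values in $\ell_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Banach space $X$ has property $M_p$ if all bounded operators from its
subspaces into $\ell_p$ extend to $X$. We prove that a 2-uniformly convex
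space with $M_p$ for one $p\in[1,2)$ is of type 2, and hence isomorphic to a
Hilbert space. For these spaces the single target $\ell_1$ can therefore
replace the whole class of cotype 2 targets in the Maurey extension
property. No Gordon-Lewis or Gaussian average property is assumed. We also
prove that an arbitrary Banach space with $M_p$ and $M_q$, where
$1\le p<2<q<\infty$, is of type 2.

The range $p<2$ is optimal. The dual of the 2-convexified Tsirelson space
has $M_2$ but not $M_1$, which answers a question of Casazza and Nielsen.
\end{abstract}

\section*{Introduction}

By a theorem of Maurey \cite{Ma}, an operator from a subspace of a type 2
space into a space of cotype 2 always extends to the whole space. This
conclusion is called the Maurey extension property ($MEP$). Milman and
Pisier \cite{MiP} showed that it implies weak type 2. Casazza and Nielsen
\cite{CN} showed that it implies
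$B(\ell_\infty,X^*)=\Pi_2(\ell_\infty,X^*)$, and deduced type 2 for spaces
with the Gaussian average property. Their proof extends operators into the
spaces $L_1\cap\delta L_2$, uniformly in $\delta$.

Casazza and Nielsen also studied the property $M_p$, in which the only
target is $\ell_p$. They proved that the properties $M_p$, $1\le p<2$,
coincide and that
\[
\mbox{type 2}\ \Longrightarrow\ MEP\ \Longrightarrow\ M_1\
\Longrightarrow\ M_2,
\]
and they asked whether the last two implications can be reversed.

Our main result derives type 2 from $M_1$. Let $1\le p<2$ and suppose that
$X$ satisfies one of the following conditions:
\begin{itemize}
\item[(a)] $X$ has an equivalent 2-uniformly convex norm;
\item[(b)] $X$ has $M_q$ for some $q$, $2<q<\infty$;
\item[(c)] $X$ fails to have cotype $q$ for some $q>2$.
\end{itemize}
{\em Then $M_p$, $MEP$ and type 2 are equivalent for $X$.} In particular,
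extension into the one space $\ell_p\oplus\ell_q$ implies type 2 with no
further assumption on $X$. A subspace of $L_1$, a Banach lattice of cotype 2
or a UMD space of cotype 2 has $M_1$ only if it is isomorphic to a Hilbert
space. Applying case (a) to the dual of the 2-convexified Tsirelson space,
we find that {\em $M_2$ does not imply $M_1$}.

Case (c) is short. Cases (a) and (b) follow from one theorem, whose
hypothesis is a lower 2-estimate for vectors in suitable subspaces of finite
codimension. If type 2 fails, we construct $n$ independent Rosenthal-type
embeddings of a Euclidean space into $L_{4/3}$, one for each level of a
tree. Their sum has norm at most 3 on a certain subspace of
$X\oplus\ell_2$, and a trace computation shows that it cannot be extended
with a bound independent of $n$.

We do not decide whether $M_1$ implies type 2 for all Banach spaces. A
counterexample would have cotype $q$ for every $q>2$ and would fail the
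lower estimate just mentioned. Conditions (a)--(c) are of a different nature
from the Gaussian average property, so our theorem does not contain the one
in \cite{CN}.

Section 1 develops the finite dimensional tools. Section 2 contains the main
theorem and cases (a) and (c). In Section 3 we treat case (b) and separate
$M_2$ from $M_1$.

\setcounter{section}{-1}
\section{Notation and Preliminaries}

All spaces are real, and $X$ is infinite dimensional. Our general references
are \cite{LT}, \cite{P2} and \cite{T}. Hilbert space norms are written
$|\cdot|$, and $\|\cdot\|_{HS}$ is the Hilbert-Schmidt norm. For an operator
$u$ on a Euclidean space, $\ell(u)=(\bE\|ug\|^2)^{1/2}$, where $g$ is a
standard Gaussian vector. The letters $c,C$ denote positive constants which
depend only on $X$ (and on $q$ when it occurs) and may change from line to
line. A norm is 2-uniformly convex (smooth) if its modulus of convexity
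(smoothness) has power type 2.

We use the following known facts. Results in \cite{CN} are numbered as in the
arXiv version.
\begin{itemize}
\item[(F1)] Let $1\le p<\infty$. Then $X$ has $M_p$ if and only if every
operator $T$ from a finite dimensional subspace of $X$ to a space $L_p(\mu)$
has an extension of norm at most $C\|T\|$. The property passes to spaces
crudely finitely representable in $X$, in particular to $X\oplus_2\ell_2$
\cite[Sections 1 and 2]{CN}.
\item[(F2)] The properties $M_p$, $1\le p<2$, are equivalent, and every
$M_p$, $1\le p<\infty$, implies $M_2$ \cite[Theorem 3.5]{CN}.
\item[(F3)] A space with $M_2$ has weak type 2. Hence it is K-convex, and
each of its $N$-dimensional subspaces has a $C$-Euclidean quotient of
dimension at least $cN$; see \cite{MiP} and \cite[Chapter 11]{P2}.
\item[(F4)] Let $X$ be K-convex. For $u\colon\ell_2^N\to X$ there is
$v\colon X\to\ell_2^N$ with $\ell(v^*)\le C$ and $\tr(vu)=\ell(u)$. An
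operator $u$ from $\ell_2^N$ into a quotient of a subspace $E\subseteq X$
has a lifting $\widetilde u$ into $E$ with
$\ell(\widetilde u)\le C\ell(u)$. See \cite{P2}.
\end{itemize}

A nondecreasing function is {\em tame} if it is bounded by a fixed iterate
of $x\mapsto2^x$. Put $t_0=32$ and $t_{m+1}=2^{t_m/4}$. Then
$\sum_{i\le m}t_i\le2t_m$ and $\log t_{m+2}\ge t_m$. For every tame $f$
there is an integer $a$ with $f(t_m)\le t_{m+a}$ for all $m$.

Let $G=\bigoplus_{k\in S}G_k$ be a finite orthogonal sum of Euclidean
spaces, called {\em blocks}, and write $a_k$ for the components of $a\in G$.
An operator $J\colon G\to X$ is {\em normalized} if it is a contraction on
each block. A {\em system} is an operator $J\colon G\to X$ together with
weights $\mu_k>0$ such that
\begin{equation}\label{system}
\sum_{k\in S}\sqrt{\mu_k}\,|a_k|\le\|Ja\|\qquad(a\in G).
\end{equation}
Its {\em mass} is $\mu(S)=\sum_k\mu_k$. In a normalized system every nonzero
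block has $\mu_k\le1$.

Given positive numbers $\rho=(\rho_k)$, call $b\in G$ {\em $\rho$-admissible}
if $|b|\le1$ and $|b_k|^2\le\rho_k$ for all $k$. We put
\begin{equation}\label{psi}
\Psi_\rho(a)=\sup_{b\ \rho\text{-admissible}}\langle a,b\rangle
=\inf_{a=a'+a''}\Big(|a'|+\sum_k\sqrt{\rho_k}\,|a''_k|\Big).
\end{equation}
This norm depends only on the numbers $|a_k|$ and is nondecreasing in each.

\section{Some basic results on systems of Euclidean blocks}

We begin with the hypothesis of the main theorem.

\begin{definition}\label{tame}
$X$ has a tame lower 2-estimate if there are a constant $C$ and a tame
function $f$ with the following property. For any nonzero finite dimensional
subspaces $E_1,\dots,E_m$ of $X$ there are subspaces $Y_j\subseteq X$ with
$\codim Y_j\le f(\sum_{i<j}\dim E_i)$ such that
\[
\sum_j\|x_j\|^2\le C\Big\|\sum_jx_j\Big\|^2\qquad(x_j\in E_j\cap Y_j).
\]
A tame upper 2-estimate is defined in the same way, with the inequality
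$\|\sum x_j\|^2\le C\sum\|x_j\|^2$.
\end{definition}

Both properties are isomorphic invariants. They pass to the direct sum of
two spaces, as one sees by projecting the $E_j$ onto the summands.

\begin{lemma}\label{convex}
A 2-uniformly convex space has a tame lower 2-estimate, and a 2-uniformly
smooth space has a tame upper 2-estimate.
\end{lemma}

\bproof
Take a $4^{-j}$-net in the unit sphere of $F=E_1+\dots+E_{j-1}$ with at most
$(3\cdot4^j)^{\dim F}$ points. Let $Y_j$ be the common kernel of norming
functionals for these points. Since $j-1\le\sum_{i<j}\dim E_i$, its
codimension has a tame bound.

Let $x\in F$ and $y\in Y_j$. Choose a multiple $x'$ of a net point with
$\|x'\|=\|x\|$ and $\|x-x'\|\le4^{-j}\|x\|$. Then
$\|x'+\lambda y\|\ge\|x'\|$ for all $\lambda$. Uniform convexity therefore
gives $\|x'+y\|^2\ge\|x\|^2+c\|y\|^2$, and uniform smoothness gives
$\|x'+y\|^2\le\|x\|^2+C\|y\|^2$. Moreover $\|x+y\|$ lies between
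$(1-4^{-j})\|x'+y\|$ and $(1+4^{-j})\|x'+y\|$. Both assertions follow by
induction on $j$.
\eproof

The next lemma turns the failure of type 2 into a weighted $\ell_1$-estimate.
It relies on Pajor's lemma \cite{Pa}: a set $A\subseteq\{-1,1\}^N$ shatters
at least $\#A$ subsets $\sigma$ of $\{1,\dots,N\}$. Here $A$ shatters
$\sigma$ if it projects onto $\{-1,1\}^\sigma$.

\begin{lemma}\label{pajor}
Let $X$ be K-convex and not of type 2. For every $\Lambda$ there are finitely
many $z_i\in X$ and $w_i>0$ with $\sum w_i=1$ such that
\begin{equation}\label{witness}
\Lambda\sum_i\sqrt{w_i}\,|a_i|\le\Big\|\sum_ia_iz_i\Big\|
\qquad\mbox{and}\qquad\sum_iw_i|Qz_i|^2\le\|Q\|^2
\end{equation}
for all scalars $a_i$ and all operators $Q$ from $X$ to a Hilbert space. In
particular $w_i\le1/\Lambda$.
\end{lemma}

\bproof
Choose $u\colon\ell_2^N\to X$ with $\sum\|ue_j\|^2=1$ and $\ell(u)$ as large
as we please, and take $v$ from (F4). There are orthonormal bases $(f_i)$,
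$(f_i')$ and numbers $s_i\ge0$ with $vuf_i=s_if_i'$ and
$\sum s_i\ge\ell(u)$. Put $x_i=uf_i$ and $x_i^*=v^*f_i'$, so that
$x_i^*(x_j)=s_i\delta_{ij}$.

Since $\ell(v^*)\le C$, more than half of all choices of signs satisfy
$\|\sum\varepsilon_ix_i^*\|\le C$. By Pajor's lemma these choices shatter
some set together with its complement. Thus they shatter a set $\sigma$, on
which we may assume $s_i>0$, with $s=\sum_\sigma s_i\ge\ell(u)/2$. It follows
that $\sum_\sigma s_i|a_i|\le C\|\sum_\sigma a_ix_i\|$.

Put $w_i=s_i/s$ and $z_i=x_i/\sqrt{w_i}$ for $i\in\sigma$. The first
inequality holds once $s\ge C\Lambda$. The second holds because
$\sum|Qx_i|^2=\|Qu\|_{HS}^2\le\|Q\|^2$. Taking for $Q$ a norming functional
of $z_i$, we get $\Lambda\sqrt{w_i}\le\|z_i\|\le w_i^{-1/2}$.
\eproof

We shall twice use Kashin's theorem (see \cite{P2}): $\bR^N$ has a subspace
of dimension at least $N/2$ on which $\|a\|_1\ge c\sqrt N|a|$.

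\begin{lemma}\label{flat}
Let $X$ have $M_2$, and let $x_1,\dots,x_N$ be linearly independent vectors
in its unit ball. With $d=1+\lfloor\log N\rfloor$, there is a linear map
$A\colon\ell_2^d\to\bR^N$ such that
\[
\Big\|\sum_i(Aa)_ix_i\Big\|\le|a|\qquad\mbox{and}\qquad
\|Aa\|_1\ge c\sqrt N|a|.
\]
\end{lemma}

\bproof
We may assume that $N$ is large. Let $F\subseteq\bR^N$ be a Kashin subspace,
define $u\colon F\to X$ by $ua=\sum a_ix_i$, and put $E=u(F)$. By (F3) there
is $Q\colon E\to\ell_2^m$ with $m\ge cN$ and $\|Q\|\le C$ which maps the unit
ball onto a set containing the unit ball. Extending $Q$ to $X$, we see that
$\|Qu\|_{HS}^2\le CN$. Hence $(Qu)^*$ has norm at most $C$ on a subspace
$G\subseteq\ell_2^m$ of dimension at least $m/2$.

By (F4) there is $A_0\colon G\to F$ with $QuA_0a=a$ and
$\ell(uA_0)\le C\sqrt N$. From $|a|^2=\langle A_0a,(Qu)^*a\rangle$ we get
$|A_0a|\ge c|a|$, and so $\|A_0a\|_1\ge c\sqrt N|a|$.

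Put $v=uA_0$. Choose an orthonormal basis $(e_i)$ of $G$ successively, each
time maximizing $\|ve_i\|$. Let $k=\lfloor\frac12\dim G\rfloor$ and
$G'=\Span\{e_i:i>k\}$. Then
\[
\ell(v)\ge c\,\bE\max_{i\le k}|g_i|\,\|ve_i\|\ge c\sqrt{\log N}\,\|v|_{G'}\|.
\]
For a standard Gaussian operator $\Gamma\colon\ell_2^d\to G'$, Chevet's
inequality (see \cite{T}) gives
$\bE\|v\Gamma\|\le C(\ell(v)+\sqrt d\,\|v|_{G'}\|)\le C\sqrt N$. With
probability close to 1 we also have $|\Gamma a|\ge c\sqrt N|a|$ for all $a$.
Take $A=cN^{-1/2}A_0\Gamma$ for a suitable value of $\Gamma$.
\eproof

The following alternative says that a system either satisfies a strong lower
estimate or can be condensed into a single block.

\begin{lemma}\label{alternative}
Let $X$ have $M_2$, let $(J,\mu)$ be a system on $\bigoplus_{k\in S}G_k$, let
$L\ge1$, and let $R$ be a positive integer. Then one of the following holds.
\begin{itemize}
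\item[(i)] There are $S'\subseteq S$ with $\mu(S')\ge\mu(S)/2$ and subspaces
$G_k'\subseteq G_k$ of codimension at most $R$ such that, with
$\pi_k=\mu_k/\mu(S')$,
\[
L\Psi_{R\pi}(a)\le\|Ja\|\qquad\Big(a\in\bigoplus_{k\in S'}G_k'\Big).
\]
\item[(ii)] There are $d>\log R$ and $B\colon\ell_2^d\to\bigoplus G_k$ such
that $\|JB\|\le1$ and
\[
\sum_k\sqrt{\mu_k}\,|(Ba)_k|\ge cL^{-1}\sqrt{\mu(S)}\,|a|
\qquad(a\in\ell_2^d).
\]
\end{itemize}
In case (ii), $\mu(S)\le CL^2$.
\end{lemma}

\bproof
Assume that (i) fails, and put $\nu_k=\mu_k/\mu(S)$. We construct vectors
$a^i,b^i$ with $|b^i|\le1$ for $i=1,\dots,R$. At step $i$ let
\[
S_i=\Big\{k:\sum_{l<i}|b_k^l|^2\le2R\nu_k\Big\},\qquad
G_k^i=G_k\cap\{a_k^l:l<i\}^\perp.
\]
Then $\nu(S_i)\ge1/2$. Since (i) fails, there are
$a^i,b^i\in\bigoplus_{k\in S_i}G_k^i$ with
\[
\|Ja^i\|=1,\qquad\langle a^i,b^i\rangle>1/L,\qquad|b^i|\le1,\qquad
|b_k^i|^2\le2R\nu_k.
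\]
At the end, $\sum_i|b_k^i|^2\le4R\nu_k$ for every $k$, and the vectors
$a_k^1,\dots,a_k^R$ are orthogonal. For $a=\sum\lambda_ia^i$, the
Cauchy-Schwarz inequality gives
\[
\frac1L\sum_i|\lambda_i|\le\sum_k\sum_i|\lambda_i||a_k^i||b_k^i|
\le2\sqrt R\sum_k\sqrt{\nu_k}\,|a_k|.
\]
By \eqref{system} the vectors $Ja^i$ are therefore linearly independent.
Apply Lemma \ref{flat} to them and put $Ba=\sum_i(Aa)_ia^i$. This proves
(ii). The last assertion follows from (ii) and \eqref{system}.
\eproof

\begin{proposition}\label{start}
Suppose that $X$ has $M_2$ and a tame lower 2-estimate, but is not of type
2. For every positive integer $h$ there are normalized systems of arbitrarily
large mass whose blocks $G_1,G_2,\dots$ satisfy $\dim G_k\ge t_{hk}$.
\end{proposition}

\bproof
Let $f$ be as in Definition \ref{tame}. Increasing $h$, we may assume that
$f(2^{t_{m+1}})\le t_{m+h}$ for all $m$. Take $z_i,w_i$ from Lemma
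\ref{pajor} with $\Lambda$ large. Put
\[
B_j=\{i:2^{-j-1}<w_i\le2^{-j}\},\qquad\omega_j=\sum_{i\in B_j}w_i.
\]
Since $w_i\le1/\Lambda$, we may assume that only indices $j\ge t_{h+1}$
occur. Discard those with $\omega_j<j^{-2}$; the others have total weight at
least $1/2$. Let $F_j\subseteq\bR^{B_j}$ be a Kashin subspace, so that
$\dim F_j\ge2^{j-1}j^{-2}$. The map $Ja=\sum a_iz_i$ is a system on
$\bigoplus F_j$ with weights $c\Lambda^2\omega_j$.

Divide the indices $j$ into the groups $t_m\le j<t_{m+1}$. Keep only one
residue class of $m$ modulo $h$, of total $\omega$-weight at least $1/(2h)$.
Apply Lemma \ref{alternative} to each nonempty group, with $R=t_{m+1}^2$ and
a number $L$ to be fixed below. In this group $\dim F_j\ge4R$ and
$R\omega_j\ge1$. Thus alternative (i) says that $L|a|\le\|Ja\|$ on the
subspace it provides.

Let $\theta$ be the total $\omega$-weight of the groups satisfying (i), and
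apply the tame lower 2-estimate to the images of their subspaces. The groups
preceding the $m$-th have total dimension at most $2^{t_{m-h+1}}$, so each of
its blocks loses at most $t_m\le R$ further dimensions. We obtain a set $S$
of $\omega$-weight at least $\theta/2$ and subspaces $F_j'\subseteq F_j$,
$j\in S$, with $\dim F_j'\ge\#B_j/4$ and
\[
L|a|\le C\|Ja\|\qquad\Big(a\in\bigoplus_{j\in S}F_j'\Big).
\]
Extend the map $Ja\mapsto La$ to an operator $Q$ on $X$ with $\|Q\|\le C$.
By \eqref{witness},
\[
C\ge\sum_iw_i|Qz_i|^2\ge\sum_{j\in S}2^{-j-1}L^2\dim F_j'\ge L^2\theta/16.
\]
Fix $L$, independently of $\Lambda$, so that $\theta\le1/(4h)$.

The remaining groups satisfy (ii) and have weight at least $1/(4h)$. Their
operators $JB$ together form a normalized system of mass at least
$c\Lambda^2/(hL^2)$. The $k$-th of these groups has $m\ge hk+1$, and its new
block has dimension greater than $\log t_{m+1}\ge t_{hk}$.
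\eproof

\begin{lemma}\label{diagonal}
Let $B$ be an operator on $G_1\oplus\dots\oplus G_m$, and let $e_i$ be
positive integers with $\dim G_i\ge2\sum_{j\le i}e_j$. There are subspaces
$G_i'\subseteq G_i$ of dimension $e_i$ such that $\langle Ba,b\rangle=0$
whenever $a\in G_i'$, $b\in G_j'$ and $i\ne j$.
\end{lemma}

\bproof
Choose the subspaces successively. At most $2\sum_{j<i}e_j$ linear conditions
are imposed on $G_i'$.
\eproof

We now define the operators which will be extended. They are block versions
of Rosenthal's embeddings \cite{R1}. For $G=\bigoplus G_k$ and
$0<\rho_k\le1$, put
\begin{equation}\label{T}
Ta=\sum_k\rho_k^{-1/2}\eta_k\langle g_k,a_k\rangle.
\end{equation}
Here $\eta_k$ is a $\{0,1\}$-valued variable with mean $\rho_k$, $g_k$ is a
standard Gaussian vector in $G_k$, and all these are independent. Define
$P\colon L_{4/3}\to G$ by $\langle P\phi,b\rangle=\bE(\phi\,Tb)$.

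\begin{lemma}\label{rosenthal}
We have $\|Ta\|_2=|a|$ and $PT=I$. If $b$ is $\rho$-admissible, then
$\|Tb\|_4\le2$. Furthermore
\[
\Psi_\rho(P\phi)\le2\|\phi\|_{4/3},\qquad
\|Ta\|_{4/3}^2\le\Psi_\rho(a)|a|,\qquad
\|Ta\|_{4/3}^{4/3}\le\sum_k\rho_k^{1/3}|a_k|^{4/3}.
\]
\end{lemma}

\bproof
The terms in \eqref{T} are independent and symmetric. This gives the first
two assertions and the last inequality. For admissible $b$ it also gives
$\|Tb\|_4^4\le3|b|^4+3\sum|b_k|^4/\rho_k\le6$, and the estimate for $P$
follows by duality. Finally $\|Ta\|_1\le\Psi_\rho(a)$ by the second formula
in \eqref{psi}, and $\|Ta\|_{4/3}^2\le\|Ta\|_1\|Ta\|_2$.
\eproof

The last lemma of this section is where an exponent below 2 is essential.

\begin{lemma}\label{key}
Let $W=\bigoplus_{k\in S}W_k$. For $1\le r\le n$, group the $W_k$ into larger
blocks according to a partition of $S$, and assign a number
$\rho_u\in(0,1]$ to each class $u$ of this partition. Let $\Psi_r$ and $T_r$
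be the corresponding norms \eqref{psi} and operators \eqref{T}, with
$T_1,\dots,T_n$ independent. Then for all $x,y\in W$
\[
\Big\|\sum_{r=1}^nT_ry\Big\|_{4/3}\le
3\max\Big(|y|,\ n^4\max_r\Psi_r(x+ry)\Big).
\]
\end{lemma}

\bproof
Assume that the maximum on the right equals 1. Let $A_r$ be the union of the
classes $u$ of the $r$-th partition with $|y_u|^2\le n^4\rho_u$. The last
inequality of Lemma \ref{rosenthal} gives
\begin{equation}\label{spikes}
\|T_r(1_{S\setminus A_r}y)\|_{4/3}\le1/n.
\end{equation}
For $r\ne s$ put $b=1_{A_r\cap A_s}y$. The vector $b/n^2$ is admissible for
both partitions, so
\[
|b|^2\le|\langle(x+ry)-(x+sy),b\rangle|
\le n^2\big(\Psi_r(x+ry)+\Psi_s(x+sy)\big)\le2n^{-2}.
\]
By independence and the inequality $m\le1+\binom m2$,
\[
\Big\|\sum_rT_r(1_{A_r}y)\Big\|_2^2=\sum_r|1_{A_r}y|^2
\le|y|^2+\sum_{r<s}|1_{A_r\cap A_s}y|^2\le2.
\]
Together with \eqref{spikes} this gives the bound $\sqrt2+1<3$.
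\eproof

\section{The main results}

For a finite interval $u$ of positive integers, write $\alpha(u)=\min u$ and
$\beta(u)=\max u$. A {\em weighted tree} of height $n$ consists of finite
families $\cT_0,\dots,\cT_n$ of such intervals, together with weights, as
follows. The members of each family are disjoint, $\cT_0$ consists of
singletons, and $\cT_n$ has one member. Every $u\in\cT_{r-1}$ is contained
in some $v\in\cT_r$ and is called a child of $v$. The children of each $v$
carry positive weights $\rho_u$ with sum 1.

We first construct a tree whose $r$-th level carries a lower estimate of
prescribed strength $L_r$, but no essentially stronger one.

\begin{proposition}\label{tree}
Suppose that $X$ has $M_2$ and a tame lower 2-estimate, but is not of type
2. Let $L_1,\dots,L_n\ge2$. For every sufficiently large $h$ there is a
weighted tree of height $n$ with $\rho_u\ge2^{-\alpha(u)-2}$ such that the
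following hold for $1\le r\le n$.
\begin{itemize}
\item[(i)] There is a normalized operator
$J_r\colon\bigoplus_{u\in\cT_{r-1}}G_u\to X$ with
$\dim G_u\ge t_{h\beta(u)+2}$ and $L_r\Psi_\rho(a)\le C\|J_ra\|$ for all $a$.
\item[(ii)] Let $v\in\cT_r$. Every normalized system in $X$ indexed by some
of the children $u$ of $v$, with blocks of dimension at least
$t_{h\alpha(u)}$, has mass at most $CL_r^2$.
\end{itemize}
The constant $C$ depends only on $X$.
\end{proposition}

\bproof
Take $h\ge4n+3$ such that $f(2t_m)\le t_{m+h}/2$ for all $m$, where $f$ is
as in Definition \ref{tame}. Write $d_i(u)=t_{h\alpha(u)-i}$.

{\em Grouping.} We construct families $\cV_0,\dots,\cV_n$ of disjoint
intervals, each $\cV_r$ indexing a normalized system with blocks of dimension
at least $d_{4r}(u)$. Proposition \ref{start} supplies a family $\cV_0$ of
singletons, with mass as large as we wish.

Suppose that $\cV_{r-1}$ and its system, with weights $\mu$, are given. For a
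run $I$ of consecutive members of $\cV_{r-1}$ beginning with $u_0$, put
$R_I=d_{4r-2}(u_0)$. Call $I$ {\em rich} if there exist a set $S\subseteq I$,
a strictly positive probability $\pi$ on $S$, and a normalized operator
$J\colon\bigoplus_{u\in S}G_u\to X$ such that
\begin{equation}\label{rich}
\dim G_u\ge d_{4r-3}(u)\qquad\mbox{and}\qquad
L_r\Psi_{R_I\pi}(a)\le\|Ja\|\quad\mbox{for all }a.
\end{equation}
This operator need not be related to the given system. Since
$d_{4r-4}(u)-R_I\ge d_{4r-3}(u)$ for $u\in I$, we have:
\begin{itemize}
\item[$(*)$] If $I$ is not rich, then every normalized system indexed by a
subset of $I$, with blocks of dimension at least $d_{4r-4}(u)$, satisfies
Lemma \ref{alternative}(ii) with $L=L_r$ and $R=R_I$. Its mass is therefore
at most $CL_r^2$.
\end{itemize}

Going from left to right, cut $\cV_{r-1}$ into shortest possible rich runs.
The remainder is not rich, so it has mass at most $CL_r^2$. Let $\cV_r$
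consist of the intervals spanned by the rich runs so obtained.

Let $I$ be one of these runs, spanning $v$. Deleting its last member leaves a
run which is not rich. If this shorter run has mass at least $\mu(I)/2$,
condense it to one block by $(*)$. Otherwise keep only the block of the last
member. In both cases we get a block on which the operator is contractive, of
weight at least $c\mu(I)/L_r^2$. Its dimension is at least $d_{4r}(v)$,
because $\log R_I\ge d_{4r}(v)$. These blocks form the system on $\cV_r$. Its
mass is at least $cL_r^{-2}(\mu(\cV_{r-1})-CL_r^2)$. Hence
$\cV_n\ne\emptyset$ if the initial mass is large enough.

{\em Choice of children.} Let $v\in\cV_r$ be spanned by $I$. Put $R_v=R_I$
and take $S,\pi,J$ as in \eqref{rich}. Testing \eqref{rich} on one block gives
$\pi_u\le1/(4R_v)$. Discard the $u\in S$ with $\pi_u<2^{-\alpha(u)-2}$; their
total probability is at most $1/4$. Divide the others into the classes
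$2^{-j-1}<\pi_u\le2^{-j}$. The last members of these classes have total
probability at most $4\max\pi_u\le1/4$.

The children of $v$ are the remaining $u$, that is, those which have a next
member $u'$ in their class. Let $\rho$ be the restriction of $\pi$ to the
children, normalized to have sum 1. Then
$\pi_u\le\rho_u\le2\pi_u\le4\pi_{u'}$. Since $\alpha(u')>\beta(u)$, we can
assign to $u$ a subspace of $G_{u'}$ of dimension $t_{h\beta(u)+h-4n}$. This
gives a normalized operator $J_v$, with blocks indexed by the children of
$v$, such that
\begin{equation}\label{local}
L_r\Psi_{R_v\rho}(a)\le2\|J_va\|.
\end{equation}

Our tree consists of one member of $\cV_n$ and its descendants. Statement
(ii) follows from $(*)$, since the last member of a run contributes at most 1
to the mass.

{\em Joining the operators of one level.} Apply the tame lower 2-estimate to
the ranges of the $J_v$, $v\in\cT_r$, in their natural order. The ranges
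preceding that of $J_v$ have total dimension at most $2t_{h\alpha(v)-4n}$. By
the choice of $h$, each block of $J_v$ loses at most half of its dimension.
On the sum of the reduced blocks put $J_ra=\sum_vJ_va_v$, where $a_v$ is the
part of $a$ indexed by the children of $v$. The dimensions are as required in
(i), and $\sum_v\|J_va_v\|^2\le C\|J_ra\|^2$.

If $b$ is $\rho$-admissible, then $b_v/\max(|b_v|,R_v^{-1/2})$ is
$R_v\rho$-admissible. The $R_v$ are distinct terms of $(t_m)$, so
$\sum_v1/R_v\le1$. Therefore
\[
\langle a,b\rangle\le\sum_v\max(|b_v|,R_v^{-1/2})\Psi_{R_v\rho}(a_v)
\le\sqrt2\Big(\sum_v\Psi_{R_v\rho}(a_v)^2\Big)^{1/2},
\]
and (i) follows from \eqref{local}.
\eproof

This brings us to the main theorem.

\begin{theorem}\label{main}
Let $X$ have a tame lower 2-estimate. If $X$ has $M_p$ for some $p$,
$1\le p<2$, then $X$ is of type 2.
\end{theorem}

\bproof
By (F2), $X$ has $M_{4/3}$ and $M_2$. The hypotheses pass to
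$X\oplus_2\ell_2$, so we may assume that $X$ is isometric to
$X\oplus_2\ell_2$. Suppose that $X$ is not of type 2. Fix $n\ge2$ and put
\[
L_{n+1}=1,\qquad L_r=n^{14}L_{r+1}^2\quad(1\le r\le n).
\]
Take the tree of Proposition \ref{tree}, with $h$ large in terms of $n$ and
$X$. No constant below depends on $n$ or $h$.

For each leaf $k\in\cT_0$ let $W_k$ be a Euclidean space of dimension
$t_{hk+1}$. Let $W=\bigoplus W_k$, and let $W_u$ be the sum of the $W_k$ over
the leaves below $u$. For $1\le r\le n$, the decomposition
$W=\bigoplus_{u\in\cT_{r-1}}W_u$ and the weights $\rho_u$ define $\Psi_r$,
$T_r$ and $P_r$. We take the $T_r$ independent, so that
$P_sT_r=\delta_{rs}I$.

\medskip
{\em Step 1. There are operators $J_r\colon W\to X$ and $Q_r\colon X\to W$
such that $J_r$ is contractive on each $W_u$, $u\in\cT_{r-1}$, and}
\begin{equation}\label{copies}
Q_sJ_r=\delta_{rs}I,\qquad\Psi_r(Q_rz)\le C_0L_r^{-1/2}\|z\|\quad(z\in X).
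\end{equation}

Start with the operators $J_r$ of Proposition \ref{tree}(i). Replacing $J_ra$
by $(J_ra,a)/\sqrt2\in X\oplus_2\ell_2$, we may also assume that
$|a|\le\sqrt2\|J_ra\|$. Let $T,P$ be the operators of Lemma \ref{rosenthal}
for the domain of $J_r$. Then
$\|Ta\|_{4/3}\le CL_r^{-1/2}\|J_ra\|$. Extend the map $J_ra\mapsto Ta$ to $X$
and compose with $P$. This gives an operator $Q_r$ with $Q_rJ_r=I$ and
$\Psi_\rho(Q_rz)\le C_0L_r^{-1/2}\|z\|$.

List the nodes of $\cT_0,\dots,\cT_{n-1}$ so that $\beta(u)$ is
nondecreasing. The sum of the numbers $\dim W_{u'}$, up to and including
$u$, is at most $2nt_{h\beta(u)+1}$. For large $h$ this is at most
$\frac12\dim G_u$. Apply Lemma \ref{diagonal} to the operator matrix
$(Q_sJ_r)$, with $e_u=\dim W_u$. Restrict the $J_r$ to the resulting
subspaces $G_u'$, compose the $Q_r$ with the orthogonal projections onto
them, and identify $G_u'$ isometrically with $W_u$. This proves
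\eqref{copies}.

\medskip
{\em Step 2. The extension.} Put
\[
\theta_r=C_0n^4L_r^{-1/2}=C_0n^{-3}L_{r+1}^{-1}.
\]
If $x,y\in W$ and $z=\sum_r\theta_rJ_r(x+ry)$, then \eqref{copies} gives
$\Psi_r(x+ry)\le n^{-4}\|z\|$ for all $r$. By Lemma \ref{key}, the map
\[
\Big(\sum_r\theta_rJ_r(x+ry),\ y\Big)\longmapsto\sum_rT_ry
\]
has norm at most 3 from a subspace of $X\oplus_2W$ to $L_{4/3}$. Extending
it, we obtain $U\colon X\to L_{4/3}$ and $V\colon W\to L_{4/3}$, both of norm
at most $C$, such that
\[
\sum_rT_ry=Vy+\sum_r\theta_rUJ_r(x+ry)\qquad(x,y\in W).
\]
Take $x=-sy$ and apply $P_s$. The term $r=s$ on the right disappears, and
\begin{equation}\label{identity}
I=P_sV+\sum_{r\ne s}(r-s)\theta_rP_sUJ_r\qquad(1\le s\le n).
\end{equation}

\medskip
{\em Step 3. Traces.} Let $w_u$ be the product of the weights $\rho$ on the
path from the root to $u$. For an operator $B$ on $W$, let $B_k$ be its
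compression to $W_k$ and put
\[
\tau(B)=\sum_{k\in\cT_0}w_k\frac{\tr B_k}{\dim W_k}.
\]
Thus $\tau(I)=1$. We claim that
\begin{align}
\sum_s\tau(P_sV)&\le C\sqrt n,\label{trA}\\
|\tau(P_sUJ_r)|&\le C&&(s<r),\label{trB}\\
|\tau(P_sUJ_r)|&\le CL_s&&(s>r).\label{trC}
\end{align}

Let $\xi\in W$ be a random vector whose coordinates, in orthonormal bases of
the $W_k$, are independent signs multiplied by $(w_k/\dim W_k)^{1/2}$. Then
$\tau(B)=\bE_\xi\langle B\xi,\xi\rangle$ and $|\xi_u|^2=w_u$. As
$w_u\le\rho_u$, the vector $\xi$ is admissible at every level. For fixed
$\xi$, the variables $T_s\xi$ are thus independent, symmetric and of
$L_4$-norm at most 2. Hence
\[
\sum_s\tau(P_sV)\le\bE_\xi\Big(\|V\xi\|_{4/3}\Big\|\sum_sT_s\xi\Big\|_4\Big)
\le C\sqrt n,
\]
which is \eqref{trA}.

Let $s<r$ and $v\in\cT_s$. Then $J_r$ is contractive on $W_v$, and
$\xi_v/\sqrt{w_v}$ is admissible for $\Psi_s$. Therefore
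\[
|\tau(P_sUJ_r)|\le\sum_{v\in\cT_s}
\bE_\xi\big(\|UJ_r\xi_v\|_{4/3}\|T_s\xi_v\|_4\big)
\le C\sum_{v\in\cT_s}w_v=C,
\]
which is \eqref{trB}.

Now let $s>r$ and $B=P_sUJ_r$. By Lemma \ref{rosenthal},
\begin{equation}\label{B}
\Psi_s(Ba)\le C\|J_ra\|\qquad(a\in W).
\end{equation}
Fix $v\in\cT_s$. Below each child $u$ of $v$ choose a leaf $k=k(u)$ which
maximizes $|\tr B_k|/\dim W_k$. Call this maximum $\sigma_u$, and let
$\varepsilon_u$ be the sign of the trace. The contribution of $v$ to
$|\tau(B)|$ is at most $w_v\sum_u\rho_u\sigma_u$.

Consider the children with $\sigma_u>1$. Since $J_r$ is contractive on $W_k$,
\eqref{B} gives $\|B_k\|\le C\rho_u^{-1/2}\le C2^{\alpha(u)}$. So at least a
proportion $c2^{-\alpha(u)}$ of the eigenvalues of the symmetric part of
$\varepsilon_uB_k$ are at least $\sigma_u/2$. For large $h$ the corresponding
spectral subspace has dimension at least
\[
c2^{-\alpha(u)}t_{h\alpha(u)+1}\ge4t_{h\alpha(u)}.
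\]
Inside these spectral subspaces, Lemma \ref{diagonal} provides subspaces
$F_u$ of dimension $t_{h\alpha(u)}$ with $\langle BF_u,F_{u'}\rangle=0$ for
$u\ne u'$. Given $a\in\bigoplus F_u$, put
$b_u=\varepsilon_u\sqrt{\rho_u}\,a_u/|a_u|$, with $b_u=0$ if $a_u=0$. This
vector $b$ is admissible, so
\[
\frac12\sum_u\sqrt{\rho_u}\,\sigma_u|a_u|\le\langle Ba,b\rangle
\le C\|J_ra\|.
\]
Thus $J_r$ restricts to a normalized system on $\bigoplus F_u$ with weights
$c\rho_u\sigma_u^2$. By Proposition \ref{tree}(ii), its mass is at most
$CL_s^2$. Including the children with $\sigma_u\le1$, we get
$\sum_u\rho_u\sigma_u\le1+CL_s$. Summing over $v$ proves \eqref{trC}.

\medskip
Finally apply $\tau$ to \eqref{identity} and sum over $s$. Since
$L_s\le L_{r+1}$ for $s>r$, we obtain
\[
n\le C\sqrt n+Cn^2\sum_r\theta_rL_{r+1}\le C\sqrt n+C.
\]
This is false for large $n$.
\eproof

\begin{corollary}\label{hilbert}
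Let $X$ have $M_p$ for some $p$, $1\le p<2$. Then $X$ is isomorphic to a
Hilbert space in each of the following cases:
\begin{itemize}
\item[(i)] $X$ has an equivalent 2-uniformly convex norm.
\item[(ii)] $X$ has cotype 2 and is a Banach lattice or a UMD space.
\item[(iii)] $X$ is isomorphic to a subspace of an $L_1$-space.
\end{itemize}
\end{corollary}

\bproof
In case (i), $X$ has cotype 2, and it has type 2 by Lemma \ref{convex} and
Theorem \ref{main}. Kwapie\'n's theorem \cite{Kw} applies.

The other cases reduce to (i), because $X$ is K-convex. A K-convex lattice of
cotype 2 has an equivalent 2-uniformly convex norm \cite[Section 1.f]{LT}. A
UMD space of cotype 2 has martingale cotype 2, and hence such a norm
\cite{P1}. A K-convex subspace of $L_1$ embeds in some $L_r$, $1<r\le2$
\cite{R2}.
\eproof

When the cotype of $X$ stays away from 2, Lemma \ref{pajor} alone suffices,
and the target may even be a Hilbert space.

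\begin{theorem}\label{far}
If $X$ has $M_2$ and fails to have cotype $q$ for some $q>2$, then $X$ is of
type 2.
\end{theorem}

\bproof
Let $q$ now denote the infimum of the cotypes of $X$. By (F3), $2<q<\infty$.
By the Maurey-Pisier theorem \cite{MaP}, $\ell_q$ is finitely representable
in every finite codimensional subspace of $X$. Hence $X\oplus_\infty\ell_q$
is crudely finitely representable in $X$ and has $M_2$.

Suppose that $X$ is not of type 2, and take $z_i,w_i$ from Lemma \ref{pajor}.
For $\phi\in L_q(w)$ put $J\phi=\sum\sqrt{w_i}\,\phi_iz_i$. Then
$\Lambda\|\phi\|_{L_1(w)}\le\|J\phi\|$. By H\"older's inequality there is
$\gamma=\gamma(q)>0$ with
\[
\|\phi\|_{L_2(w)}\le\Lambda^{-\gamma}\max(\|J\phi\|,\|\phi\|_{L_q(w)}).
\]
Extending the map $(J\phi,\phi)\mapsto\phi$, we get $\phi=QJ\phi+Q'\phi$,
where $Q\colon X\to L_2(w)$ and $Q'\colon L_q(w)\to L_2(w)$ have norm at most
$C\Lambda^{-\gamma}$. Averaging over $\phi_i=\pm1$ and using \eqref{witness},
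\[
1\le2\sum_iw_i|Qz_i|^2+2\|Q'\|^2\le C\Lambda^{-2\gamma}.
\]
This is false for large $\Lambda$.
\eproof

\section{The extension properties $M_q$, $2\le q<\infty$}

We first show that $M_q$, $2<q<\infty$, implies a tame lower 2-estimate.
Casazza and Nielsen obtained a lower 2-estimate for unconditional sequences
by extending operators into Rosenthal's spaces
\cite[Theorems 2.5 and 2.8]{CN}. We use their device, and replace
unconditionality by a quantitative form of the asymptotic games of
\cite{MMT}.

Let $X$ have $M_q$, $2<q<\infty$. By \cite[Theorem 2.8]{CN} it has Pisier's
property $(H)$. By results of Johnson (see \cite[Chapter 14]{P2}) it is then
reflexive and asymptotically Hilbertian. The latter means that there is $K_0$
such that, for each $N$, all subspaces of dimension at most $N$ of some finite
codimensional subspace $X_N$ are $K_0$-Euclidean. By (F1), $X$ is
superreflexive. Hence, by \cite{Ja}, there are $r>1$ and $C$ with
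\begin{equation}\label{james}
\Big\|\sum a_iz_i\Big\|\le C\|a\|_r
\end{equation}
for all normalized basic sequences $(z_i)$ with basis constant at most 2.

A {\em rule} with tame bound $f$ assigns to each sequence $z_1,\dots,z_l$ of
unit vectors, $l\ge0$, a subspace of codimension at most $f(l)$. A sequence
{\em obeys} the rule if each term lies in the subspace assigned to its
predecessors. Intersecting with the subspaces from the proof of Lemma
\ref{convex}, we always arrange that such sequences have basis constant at
most 2.

We consider the following game with $m$ rounds and constant $K$. In round $j$
the first player chooses a subspace, subject to a bound on its codimension,
and the second player chooses a vector $x_j$ in it. The first player wins if
$(\sum\|x_j\|^2)^{1/2}\le2K\|\sum x_j\|$.

\begin{lemma}\label{game}
Let $X$ satisfy \eqref{james} and let $K\ge1$. There is a tame function $N$,
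depending only on $X$ and $K$, with the following property. Suppose that every
sequence $(z_i)$ of length at most $N(m)$ obeying a given rule with bound $f$
admits a Hilbert space valued operator $Q$ on its span with $\|Q\|\le K$ and
$|Qz_i|\ge1$ for all $i$. Then the first player has a winning strategy in the
game with $m$ rounds and constant $K$, using codimension at most $f(N(j))$ in
round $j$.
\end{lemma}

\bproof
With $C$ from \eqref{james}, put $n_j=\lceil(CK4^j)^{r/(r-1)}\rceil$ and
$N(j)=\sum_{i\le j}n_1\cdots n_i$. Games of finite length are determined, so
assume that the second player has a winning strategy.

Build a tree of plays level by level. At each position reached after $j-1$
rounds, let the first player try $n_j$ moves in succession. Each move is the
subspace which the rule assigns to the list of all nonzero answers obtained so
far, normalized. The final list obeys the rule and has length at most $N(m)$.
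Let $Q$ be its operator.

We now select a branch. Let $s$ be the sum of the $j-1$ answers already
selected. Among the next $n_j$ answers there is one, $x_j$, with
\[
|\langle Qs,Qx_j\rangle|\le4^{-j}|Qs|\,\|x_j\|\le4^{-j}|Qs|\,|Qx_j|.
\]
This is clear if one of them is zero. Otherwise it follows by applying the
functional $\langle Qs,Q\,\cdot\,\rangle$ to a signed sum of the normalized
answers and using \eqref{james}. Consequently
$|Q(s+x_j)|^2\ge(1-4^{-j})(|Qs|^2+|Qx_j|^2)$. Along this branch
\[
\sum\|x_j\|^2\le2\Big|Q\sum x_j\Big|^2\le2K^2\Big\|\sum x_j\Big\|^2.
\]
So the second player loses this play, a contradiction.
\eproof

\begin{theorem}\label{Mq}
If $X$ has $M_q$ for some $q$, $2<q<\infty$, then $X$ has a tame lower
2-estimate.
\end{theorem}

\bproof
We first find a rule which forces a lower $q$-estimate. Fix $2<q_0<q$ and
$m\ge2$ with $\sqrt m\ge4K_0m^{1/q_0}$. Apply Lemma \ref{game}, with $K=K_0$,
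to the rule of staying in $X_{N(m)}$. This gives a winning strategy for $m$
rounds.

Define a new rule as follows. Given $z_1,\dots,z_l$, take a
$(8K_0m)^{-1}$-net in the unit ball of each space $\Span\{z_i:i\in I\}$,
where $I\subseteq[1,l]$ is an interval. Choose the nets of minimal size and
depending only on these spaces. Intersect the replies of the strategy to all
legal sequences of fewer than $m$ net points, including the empty sequence.
The codimension of the intersection is tame in $l$.

Let $(z_i)$ obey this rule, and let $x_1,\dots,x_m$ be successive blocks of it
with $\sum\|x_j\|^2=1$. Their net approximations form a legal play, so
\begin{equation}\label{net}
\Big\|\sum x_j\Big\|\ge\frac{7}{8}\cdot\frac1{2K_0}-\frac1{8K_0}
\ge\frac1{4K_0}.
\end{equation}
By homogeneity, any $m$ successive blocks satisfy
$\|\sum x_j\|\ge m^{1/q_0}\min\|x_j\|$. Iterating as in \cite{Ja}, we get the
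same inequality with any power of $m$ in place of $m$. A block containing a
coefficient of modulus at least $\lambda$ has norm at least $\lambda/4$. Thus,
if $\|\sum a_iz_i\|=1$, then $|a_i|\le4$ for all $i$ and
$\#\{i:|a_i|\ge\lambda\}\le m(4/\lambda)^{q_0}$. It follows that
\begin{equation}\label{lowerq}
\|a\|_q\le C\Big\|\sum a_iz_i\Big\|.
\end{equation}

Next let $z_1,\dots,z_l$ obey the rule. For $0<\delta<1$ let $Z_\delta$ be
$\bR^l$ with the norm $\max(\|a\|_q,\delta|a|)$. These spaces are uniformly
isomorphic to uniformly complemented subspaces of $L_q$; see \cite{R1} and
\cite[Lemma 2.6]{CN}. By \eqref{lowerq} and (F1), the map
$(\sum a_iz_i,\delta a)\mapsto a$ extends to an operator
$(Q_0,Q_1)\colon X\oplus_2\ell_2^l\to Z_\delta$ of norm at most $C_1$, where
$C_1\ge1$ is independent of $l$ and $\delta$. Take $\delta=1/(2C_1)$. From
$e_i=Q_0z_i+\delta Q_1e_i$ we get
\[
|Q_0z_i|\ge\|Q_0z_i\|_{Z_\delta}\ge1/2.
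\]
So $Q=2Q_0$, viewed as an operator into $\ell_2^l$, verifies the hypothesis of
Lemma \ref{game} with $K=4C_1^2$. The first player therefore wins the games of
all lengths with this constant, and with a tame bound on the codimensions
which does not depend on the length.

Finally let $E_1,E_2,\dots$ be a finite sequence as in Definition \ref{tame}.
Inductively, let $Y_j$ be the intersection of the replies of the strategy to
all $(x_1,\dots,x_{j-1})$, where $x_i$ runs through a minimal
$2^{-i}(8K)^{-1}$-net in the unit ball of $E_i\cap Y_i$. The codimension of
$Y_j$ is tame in $\sum_{i<j}\dim E_i$. The computation \eqref{net} gives
$(\sum\|x_j\|^2)^{1/2}\le4K\|\sum x_j\|$ for all $x_j\in E_j\cap Y_j$.
\eproof

\begin{corollary}\label{two}
Let $1\le p<2<q<\infty$. If every operator from a subspace of a Banach space
$X$ into $\ell_p\oplus\ell_q$ extends to $X$, then $X$ is of type 2. If $X$ is
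also a Banach lattice, then it is isomorphic to a Hilbert space.
\end{corollary}

\bproof
Combine Theorems \ref{main} and \ref{Mq}. A lattice of type 2 has an upper
2-estimate, so the last assertion follows from \cite[Corollary 2.10]{CN}.
\eproof

Together with Maurey's theorem and (F2), Corollary \ref{hilbert}, Corollary
\ref{two} and Theorem \ref{far} prove cases (a), (b) and (c) of the
Introduction.

It remains to show that $p=2$ cannot be allowed in Theorem \ref{main}. Let
$T^{(2)}$ be the 2-convexified Tsirelson space, with its unconditional basis
$(e_i)$. It is reflexive, 2-convex, of finite cotype and not isomorphic to a
Hilbert space. In particular it has an equivalent 2-uniformly smooth norm
\cite[Section 1.f]{LT}. We also need the following property, which goes back
to Johnson \cite{Jo}; see \cite{CS} and \cite{NT}. For every tame $f$ there is
a constant $C_f$ such that, for all $n$, every subspace of
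$\overline{\Span}\{e_i:i>n\}$ of dimension at most $f(n)$ is $C_f$-Euclidean.

\begin{theorem}
The space $X=(T^{(2)})^*$ has $M_2$, but it fails $M_p$ for every $p$,
$1\le p<2$.
\end{theorem}

\bproof
The second assertion follows from Corollary \ref{hilbert}(i).

For the first, we begin with an observation. A subspace $F\subseteq X$ which
annihilates $e_1,\dots,e_{t_{m-1}}$ and has dimension at most $t_{m+1}$ is
$C$-complemented in $X$. Indeed, $F$ is 3-normed by a subspace
$Z\subseteq\overline{\Span}\{e_i:i>t_{m-1}\}$ of dimension at most
$5^{t_{m+1}}$, and $Z$ is $C$-Euclidean. The projection is obtained by
restricting functionals to $Z$, projecting in $Z^*$ onto the image of $F$, and
returning to $F$.

Let $E\subseteq X$ be finite dimensional and let $T\colon E\to\ell_2$ be a
contraction. We claim that for every $u\colon\ell_2^N\to E$ there is a Hilbert
space valued operator $Q$ on $X$ with
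\begin{equation}\label{HS}
\|Q\|\le C\qquad\mbox{and}\qquad\|Qu\|_{HS}\ge\|Tu\|_{HS}.
\end{equation}
This suffices. The restrictions to $E$ of the quadratic forms $|Qx|^2$,
$\|Q\|\le C$, form a compact convex set. By \eqref{HS} and the separation
theorem, one of them dominates $|Tx|^2$. Then $T=AQ|_E$ for a contraction $A$,
and $AQ$ extends $T$.

To prove the claim, assume that $\|Tu\|_{HS}=1$. Let $s_1\ge s_2\ge\dots$ be
the singular values of $Tu$, so that $s_i^2\le1/i$. Let
$H_m\subseteq\ell_2^N$ be spanned by the singular vectors with
$t_m\le i<t_{m+1}$. By Lemma \ref{convex}, $X^*$ has a tame upper 2-estimate,
say with function $f$. Fix $h$ with $f(2t_{m+1})\le t_{m+h-1}$ for all $m$,
and then $m_0\ge h$ with
\[
\sum_{m\ge m_0}2t_{m-1}/t_m\le1/(4h).
\]
If $\sum_{i<t_{m_0}}s_i^2\ge1/2$, then $s_1\ge c$, and the Hahn-Banach theorem
gives a suitable $Q$ of rank one. Otherwise there is a set $M$ of integers
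$m\ge m_0$, all congruent modulo $h$, with
$\sum_{m\in M}\|Tu|_{H_m}\|_{HS}^2\ge1/(2h)$.

For $m\in M$ choose $H_m'\subseteq H_m$, of codimension at most $t_{m-1}$, such
that $u(H_m')$ annihilates $e_1,\dots,e_{t_{m-1}}$. Let $\Pi_m$ be a projection
of $X$ onto $u(H_m')$ of norm at most $C$, and put $Q_m=T\Pi_m$. Apply the tame
upper 2-estimate to the nonzero ranges of the $Q_m^*$. We obtain orthogonal
projections $P_m$ on $\ell_2$, of corank at most $t_{m-1}$, such that
$Q=(P_mQ_m)_{m\in M}$ has norm at most $C$. Since $Q_mu=Tu$ on $H_m'$ and
$\|Tu|_{H_m}\|^2\le1/t_m$,
\[
\|Qu\|_{HS}^2\ge\sum_{m\in M}
\Big(\|Tu|_{H_m}\|_{HS}^2-\frac{2t_{m-1}}{t_m}\Big)\ge\frac1{4h}.
\]
Thus $2\sqrt h\,Q$ satisfies \eqref{HS}.
\eproof

\end{document}
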